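\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Maximal regularity for fractional powers]{Maximal regularity and domains of fractional powers of monotone operators in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathcal{E}}
\newcommand\K{\mathcal{K}}
\newcommand\V{\mathcal{V}}
\newcommand\B{\mathcal{B}}
\newcommand\td{\,\mathrm{d}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\step[1]{\medskip\noindent\underline{#1}\ }
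\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\begin{abstract}
Let $A$ be a maximal monotone operator on a Hilbert space with $0\in\Rg(A)$, and let $A^s$, $0<s<1$, be its fractional power in the sense of the extension method. We prove that the equation $u'+A^su\ni f$ is always parabolic. Its semigroup regularizes at the rate $1/t$, and it has maximal $L^p$-regularity for every $1<p<\infty$, with the same description of the admissible initial values as in the linear theory. This holds although $A^s$ is in general neither a subdifferential nor angle-bounded. We also show that $D(A^s)$ lies between the nonlinear interpolation classes $\B_{s,2/(1+s)}(A)$ and $\B_{s,2/s}(A)$, and that both exponents are optimal. In particular, the Kato--Lions description of $D(A^s)$ fails for nonlinear operators, for every $s$.
\end{abstract}

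\maketitle
\tableofcontents

\section{Introduction and main results}

Caffarelli and Silvestre~\cite{CS} showed that the nonlocal operator $(-\Delta)^s$, $0<s<1$, can be computed from a local problem in one more variable. For $A=-\Delta$, one takes the bounded solution of the Bessel-type problem
\begin{equation}\label{eq:bessel}
 U''+\frac{1-2s}{r}\,U'\in AU\quad\text{for }r>0,\qquad U(0)=x,
\end{equation}
and forms the Dirichlet-to-Neumann map
\begin{equation}\label{eq:dtn}
 \Lambda_sx:=-\lim_{r\to0+}r^{1-2s}U'(r).
\end{equation}
The outcome is a constant multiple of $A^sx$. This remains true for large classes of linear operators; see Gal\'e, Miana and Stinga~\cite{GMS} and Arendt, ter Elst and Warma~\cite{AEW}.

Fractional powers of a \emph{linear} maximal monotone operator $A$ on a Hilbert space $H$ owe much of their usefulness to three facts, which need no further assumption on $A$.
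\begin{enumerate}[label=(L\arabic*)]
\item The semigroup generated by $-A^s$ is bounded analytic (Balakrishnan~\cite{Bal}).
\item The equation $u'+A^su=f$ has maximal $L^p$-regularity for $1<p<\infty$ (de Simon~\cite{dS}), with initial values in $(H,D(A))_{s(1-1/p),p}$.
\item $D(A^s)=(H,D(A))_{s,2}$ (Kato~\cite{Kato}, Lions~\cite{Lions}).
\end{enumerate}
Properties (L1) and (L2) say that taking a fractional power turns every contractive evolution, even a unitary one, into a parabolic one.

For \emph{nonlinear} maximal monotone operators, Barbu~\cite{Barbu} and Brezis~\cite{Br72} solved~\eqref{eq:bessel} for $s=1/2$ and used it to define a square root. Hauer, He and Liu~\cite{HHL} treated all $0<s<1$. They proved that $\Lambda_s$ is monotone, that its closure is maximal monotone when $D(A)$ is dense, and proposed this closure as the definition of $A^s$. For $s=1/2$, the solutions of~\eqref{eq:bessel} are themselves the orbits of the semigroup, and the estimates in~\cite{Br72} give a version of (L1). For $s\neq1/2$, the extension variable is not the time variable, and the estimates in~\cite{HHL} concern the former.

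The known sources of parabolic regularity for nonlinear semigroups are structural. The main ones are a convex potential, which gives smoothing and maximal $L^2$-regularity (Brezis~\cite{Br71}; see also~\cite{AH}), and homogeneity, which gives smoothing (B\'enilan and Crandall~\cite{BC}). A general $A^s$ has neither. To our knowledge, (L2) and (L3) have not been decided for general $A$ for any $s$, nor has (L1) for $s\ne1/2$.

The aim of this paper is to decide all three. The first two hold in full, and the third has to be replaced by a sharp two-sided estimate. We start by fixing the objects.

\begin{definition}\label{def:power}
Let $A$ be maximal monotone on $H$ with $0\in\Rg(A)$, let $\K:=\overline{D(A)}$, and let $N_\K$ be the normal cone operator of the convex set $\K$. A \emph{solution} of~\eqref{eq:bessel} is a bounded function $U\in C([0,\infty);H)\cap W^{2,2}_{loc}((0,\infty);H)$ with $U(0)=x$ that satisfies the inclusion almost everywhere. The domain $D(\Lambda_s)$ consists of all $x$ having a solution for which the limit~\eqref{eq:dtn} exists in $H$. We set
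\[
 A^s:=\Lambda_s+N_\K .
\]
\end{definition}

By Theorem~\ref{thm:wp} and Corollary~\ref{cor:reit} below, $A^s$ is maximal monotone, $\Lambda_s$ is its minimal section, and $\overline{D(A^s)}=\K$. If $D(A)$ is dense, then $A^s=\Lambda_s$, and this is the operator of~\cite{HHL}. We write $\{T_s(t)\}_{t\ge0}$ for the semigroup on $\K$ generated by $-A^s$.

The role of the real interpolation spaces is played by the classes of D.~Br\'ezis~\cite{DB}. With $J^A_\lambda=(I+\lambda A)^{-1}$, $0<\vartheta<1$ and $1\le q<\infty$, these are
\[
 \B_{\vartheta,q}(A):=\{x\in H: [x]_{\vartheta,q}<\infty\},\qquad
 [x]_{\vartheta,q}:=\Big(\int_0^\infty\Big(\frac{|x-J^A_\lambda x|}{\lambda^{\vartheta}}\Big)^q\frac{\td\lambda}{\lambda}\Big)^{1/q}.
\]
For linear $A$, one has $\B_{\vartheta,q}(A)=(H,D(A))_{\vartheta,q}$. Our main result is the nonlinear form of (L2).

\begin{theorem}\label{thm:mr}
Let $A$ be maximal monotone on $H$ with $0\in\Rg(A)$, and let $0<s<1$ and $1<p<\infty$. There is a constant $C=C(s,p)$ with the following property. For every $f\in L^p(0,\infty;H)$ and $u_0\in\K$, the weak solution $u$ of
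\begin{equation}\label{eq:cauchy}
 u'+A^su\ni f,\qquad u(0)=u_0,
\end{equation}
is a strong solution, and for every $\tau>0$,
\begin{equation}\label{eq:mrloc}
 \norm{u'}_{L^p(\tau,\infty;H)}\le C\big(\norm{f}_{L^p}+\tau^{\frac1p-1}\dist(u_0,A^{-1}0)\big).
\end{equation}
Moreover, $u'\in L^p(0,\infty;H)$ if and only if $u_0\in\B_{\vartheta,p}(A)$ with $\vartheta=s(1-\frac1p)$. In this case, the selection $b=f-u'\in A^su$ satisfies
\begin{equation}\label{eq:mr}
 C^{-1}\big(\norm{f}_{L^p}+[u_0]_{\vartheta,p}\big)\le\norm{u'}_{L^p}+\norm{b}_{L^p}\le C\big(\norm{f}_{L^p}+[u_0]_{\vartheta,p}\big).
\end{equation}
\end{theorem}

The nonlinear form of (L1) holds with an explicit constant.

\begin{theorem}\label{thm:smooth}
Let $A$ be maximal monotone on $H$ with $0\in\Rg(A)$, and let $0<s<1$. For every $x\in\K$ and $t>0$, one has $T_s(t)x\in D(\Lambda_s)$ and
\begin{equation}\label{eq:smooth}
 |\Lambda_sT_s(t)x|\le\frac{\dist(x,A^{-1}0)}{2(1-s)\,t}.
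\end{equation}
As $t\to\infty$, $T_s(t)x$ converges weakly to a zero of $A$.
\end{theorem}

\begin{remark}
For multiplication by $i$ on $\C=\R^2$, the operator $A^s$ is a positive multiple of $e^{i\pi s/2}$. Hence
\[
 \sup_{t>0}t\,|A^sT_s(t)x|=\frac{|x|}{e\cos(\pi s/2)}\ge\frac{2|x|}{e\pi(1-s)}.
\]
So the constant in~\eqref{eq:smooth} is optimal up to the factor $e\pi/4$, uniformly in $s$. The same example shows that both theorems are false for $s=1$.
\end{remark}

In the linear case, (L1) and (L2) follow from the fact that the numerical range of $A^s$ lies in a sector. The usual nonlinear substitute for this is \emph{angle-boundedness} (see~\cite{BH}). It requires a constant $\sigma$ such that
\begin{equation}\label{eq:angle}
 (b_1-b_2,x_2-x_3)\le\sigma\,(b_1-b_3,x_1-x_3)
\end{equation}
for any three points $(x_j,b_j)$ of the graph. Subdifferentials satisfy this with $\sigma=1$. Theorems~\ref{thm:mr} and~\ref{thm:smooth} cannot be reached by this route.

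\begin{proposition}\label{prop:angle}
For every $0<s<1$, there is a maximal monotone operator $A$ on $\R^3$ with $0\in A0$ such that $A^s$ is not angle-bounded.
\end{proposition}

Our last theorem concerns (L3). We put $|\Lambda_sx|=\infty$ for $x\notin D(\Lambda_s)$.

\begin{theorem}\label{thm:dom}
Let $0<s<1$. There is $C=C(s)$ such that, for every maximal monotone $A$ with $0\in\Rg(A)$ and every $x\in H$,
\begin{equation}\label{eq:dom}
 C^{-1}[x]_{s,2/s}\le|\Lambda_sx|\le C\,[x]_{s,2/(1+s)}.
\end{equation}
Thus $\B_{s,2/(1+s)}(A)\subseteq D(A^s)\subseteq\B_{s,2/s}(A)$. Both exponents are optimal. For every $q\in[1,2/s)$, there is such an operator with $D(A^s)\not\subseteq\B_{s,q}(A)$. For every $q>2/(1+s)$, there is one with $\B_{s,q}(A)\not\subseteq D(A^s)$.
\end{theorem}

Since $2/(1+s)<2<2/s$, both inclusions in (L3) can fail, for every $s$. For the square root, the optimal exponents are $4/3$ and $4$.

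What replaces the sector condition is a comparison between one solution of~\eqref{eq:bessel} and a \emph{dilation} of another. A dilation multiplies $A$ and the Neumann data by different factors, and the mismatch yields information precisely because $s<1$. The use of dilations recalls~\cite{BC}, but here they act on the extension variable, so no homogeneity is needed. A localized comparison gives a decomposition of $A^s$ at every scale (Lemma~\ref{lem:dec}), which is the central step. We combine it with a half-order time estimate in the spirit of Kaplan~\cite{Kap} and a level-set argument of Caffarelli--Peral type~\cite{CP}. For $p\le2$, the sign feedback known from sliding-mode control serves as a Calder\'on--Zygmund decomposition.

The paper is arranged as follows. Section~\ref{sec:pre} lists the standard facts we use. Section~\ref{sec:wp} constructs $A^s$ as a limit of Lipschitz operators, by a regularization like those in~\cite{Br72,HHL}. Theorem~\ref{thm:dom} is proved in Section~\ref{sec:int}, and Theorems~\ref{thm:smooth} and~\ref{thm:mr} in Section~\ref{sec:mr}. Section~\ref{sec:app} contains the proof of Proposition~\ref{prop:angle} and an application to Leray--Lions operators.

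\section{Preliminaries}\label{sec:pre}

The space $H$ is a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We fix $0<s<1$ and put
\[
 \beta:=\frac1s-2>-1 .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $s$ and on the exponents $p,q$. We write $X\asymp Y$ for $cY\le X\le CY$.

The following facts on a maximal monotone operator $A$ are in~\cite[Chapters~II and~III]{Br73}. The maps $J_\lambda=J_\lambda^A$ and $I-J_\lambda$ are nonexpansive. The Yosida approximation $A_\lambda=(I-J_\lambda)/\lambda$ satisfies $A_\lambda x\in AJ_\lambda x$, and
\begin{equation}\label{eq:res}
 |x-J_\lambda x|\le|x-y|+\lambda|a|\qquad\text{for all }(y,a)\in A.
\end{equation}
The function $\lambda\mapsto|x-J_\lambda x|$ is nondecreasing, and $|J_\lambda x-J_\mu x|\le|\lambda-\mu|\,|A_\lambda x|$.

For $f\in L^1_{loc}([0,\infty);H)$ and $u_0\in\overline{D(A)}$, the problem $u'+Au\ni f$, $u(0)=u_0$, has a unique weak solution. Two weak solutions satisfy
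\begin{equation}\label{eq:contr}
 |u(t)-\hat u(t)|\le|u(t_0)-\hat u(t_0)|+\int_{t_0}^t|f-\hat f|\qquad(t_0\le t).
\end{equation}
A weak solution which is locally absolutely continuous on $(0,\infty)$ is a \emph{strong} solution, that is, it satisfies the inclusion almost everywhere.

We write $A^{(n)}\to A$ if the resolvents converge pointwise. Equivalently, every point of the graph of $A$ is a strong limit of points of the graphs of $A^{(n)}$. In this case, weak solutions converge locally uniformly when their data converge~\cite[Th\'eor\`eme~3.16]{Br73}. Moreover,
\begin{equation}\label{eq:closed}
 x_n\to x,\quad a_n\in A^{(n)}x_n,\quad a_n\rightharpoonup a\quad\Longrightarrow\quad a\in Ax .
\end{equation}

After a translation, we assume from now on that $0\in A0$. As in~\cite{CS,HHL}, the substitution $z=(r/2s)^{2s}$, $v(z)=U(r)$, turns~\eqref{eq:bessel} into
\begin{equation}\label{eq:ext}
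 v''\in z^\beta Av\quad\text{for }z>0,\qquad v(0)=x,
\end{equation}
and gives $\Lambda_sx=-(2s)^{1-2s}v'(0)$. We work with
\[
 \Lambda x:=-v'(0),\qquad B:=\Lambda+N_\K=(2s)^{2s-1}A^s .
\]
By rescaling time, it suffices to prove all results for $B$. We shall also use the scaling
\begin{equation}\label{eq:scale}
 A\ \leadsto\ \mu^{1/s}\nu^{-1}A(\nu\,\cdot),\qquad B\ \leadsto\ \mu\nu^{-1}B(\nu\,\cdot)\qquad(\mu,\nu>0),
\end{equation}
under which $v$ becomes $\nu^{-1}v(\mu\,\cdot)$. If $x$ is replaced by $x/\nu$, then $|\Lambda x|$ and $[x]_{s,q}$ are both multiplied by $\mu/\nu$.

An operator is called \emph{regular} if it is defined on all of $H$, is Lipschitz continuous and strongly monotone, and vanishes at $0$. We put
\[
 \lambda_n:=2^{-n},\qquad A^{(n)}:=A_{\lambda_n}+\lambda_nI .
\]
These operators are regular. For $(\xi,a)\in A$, the points $\xi_n=\xi+\lambda_na$ satisfy $\xi_n\to\xi$ and $A^{(n)}\xi_n\to a$. Hence $A^{(n)}\to A$. We denote by $B^{(n)}$ the operator $B$ associated with $A^{(n)}$.

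\section{Well-posedness of the extension problem}\label{sec:wp}

The following theorem reduces all later estimates to regular operators.

\begin{theorem}\label{thm:wp}
The operator $B$ is maximal monotone, $\Lambda$ is its minimal section, and $B^{(n)}\to B$.
\end{theorem}

If $W$ is the difference of two solutions of~\eqref{eq:ext}, then $(W'',W)\ge0$. So $|W|^2$ is convex and bounded, hence nonincreasing. This shows that solutions are unique and that $\Lambda$ is monotone. Clearly $D(\Lambda)\subseteq\K$, and so $B$ is monotone as well. We treat regular operators first.

\begin{lemma}\label{lem:reg}
Let $A$ be regular. Then~\eqref{eq:ext} has a solution $v_x\in C^1([0,\infty);H)$ for every $x\in H$, and $B=\Lambda$ is regular. For $W=v_x-v_y$,
\begin{equation}\label{eq:E}
 \E(x,y):=(Bx-By,x-y)\ge\int_0^\infty|W'|^2\td z .
\end{equation}
For $v=v_x$, the functions $|v|$ and $|v'|$ decrease to $0$, $|v'(z)|\le|x|/z$, and
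\begin{equation}\label{eq:square}
 \int_0^\infty|(v'',v')|\td z=\frac12|Bx|^2,\qquad\int_0^\infty z|v''|^2\td z\le\frac{1+\beta}2|Bx|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\V$ be the Hilbert space of functions with $\int_0^\infty(|\xi'|^2+z^\beta|\xi|^2)\td z<\infty$. The trace $\xi\mapsto\xi(0)$ maps $\V$ boundedly onto $H$. The form on the left of~\eqref{eq:green} below is Lipschitz and strongly monotone on $\V$. So there is a unique $v\in\V$ with $v(0)=x$ for which the form vanishes on all $\xi$ with $\xi(0)=0$. Then $v''=z^\beta Av$, and $v$ is $C^1$ up to $0$ because $\beta>-1$. The function $|v|^2$ is convex and $o(z)$, so it is nonincreasing. It tends to $0$ because $\int^\infty z^\beta\td z=\infty$. Thus $v=v_x$, and
\begin{equation}\label{eq:green}
 \int_0^\infty\big((v',\xi')+z^\beta(Av,\xi)\big)\td z=(Bx,\xi(0))\qquad\text{for all }\xi\in\V .
\end{equation}
Subtracting these identities for $x$ and $y$ gives~\eqref{eq:E} and shows that $B$ is regular.

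Put $N=-(Av,v')$. By monotonicity, $((Av)',v')\ge0$ almost everywhere, so $N'\le-z^\beta|Av|^2$. Since $N\to0$ along a sequence $z\to\infty$, we get
\[
 N(z)\ge\int_z^\infty r^\beta|Av|^2\td r\ge0 .
\]
As $(v'',v')=-z^\beta N$, the function $|v'|$ decreases to $0$, and~\eqref{eq:square} follows from Fubini's theorem. Finally, multiplying $\frac12(|v|^2)''\ge|v'|^2$ by $z$ and integrating gives $\int_0^\infty z|v'|^2\td z\le\frac12|x|^2$. Hence $|v'(z)|\le|x|/z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Fix $x\in H$ and $\mu>0$. In this proof, constants may depend on $x$ and $\mu$. Let
\[
 y_n=J_\mu^{B^{(n)}}x,\qquad b_n=B^{(n)}y_n=(x-y_n)/\mu,
\]
and let $v_n$ be the solution for $A^{(n)}$ with $v_n(0)=y_n$. Then $|v_n|\le|x|$ and $|v_n'|\le|b_n|\le|x|/\mu$.

\step{1. A bound for $F_n:=A^{(n)}v_n$.}
By~\eqref{eq:square}, $\int_0^\infty z^{1+2\beta}|F_n|^2\td z\le C$. Put $L=\lambda_n^s$. Then $|F_n|\le CL^{-1-\beta}=C\lambda_n^{s-1}$ at some point of $(L,2L)$. Since $F_n$ has Lipschitz constant at most $C/\lambda_n$, a bound of the same form holds on $(0,L)$. Splitting the integral at $L$ gives
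\begin{equation}\label{eq:Fn}
 \int_0^\infty z^\beta|F_n|^2\td z\le C\lambda_n^{s-1}.
\end{equation}

\step{2. Convergence of $v_n$.}
Let $G_n=A_{\lambda_n}v_n$ and $W=v_n-v_{n+1}$. We have $|G_n|\le|F_n|$, since $(G_n,v_n)\ge0$, and $G_n\in A(v_n-\lambda_nG_n)$. Monotonicity of $A$ therefore gives
\[
 (F_n-F_{n+1},W)\ge-C\lambda_n\big(|F_n|^2+|F_{n+1}|^2+1\big).
\]
Integrate $(W',W)'=|W'|^2+z^\beta(F_n-F_{n+1},W)$ over $(0,T)$ with $T=\lambda_n^{-s}$. Using $W'(0)=W(0)/\mu$, $|W'(T)|\le C/T$ and~\eqref{eq:Fn}, we find
\[
 \frac1\mu|W(0)|^2+\int_0^T|W'|^2\td z\le C\big(T^{-1}+\lambda_n^s+\lambda_nT^{1+\beta}\big)\le C\,2^{-ns}.
\]
So $v_n$ converges to some $v$ in $W^{1,2}$ of every bounded interval. In particular, $y_n\to y:=v(0)$ and $b_n\to b:=(x-y)/\mu$. The limit $v$ is bounded, $|v'|$ is nonincreasing and bounded, and $\int_0^\infty z|v''|^2\td z<\infty$. In $L^2$ of any compact subinterval of $(0,\infty)$, we have $v_n-\lambda_nG_n\to v$ and $G_n\rightharpoonup z^{-\beta}v''$. The realization of $A$ in that space is maximal monotone, so $v$ solves~\eqref{eq:ext} with $v(0)=y\in\K$.

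\step{3. The limit of $v'$ at $0$.}
Let $\xi\in D(A)$, and choose $\xi_n\to\xi$ with $A^{(n)}\xi_n$ bounded. By monotonicity, $(v_n',v_n-\xi_n)+C_\xi z^{1+\beta}$ is nondecreasing in $z$, and it starts from $-(b_n,y_n-\xi_n)$. Letting $n\to\infty$, we see that $\lim_{z\to0}(v'(z),y-\xi)$ exists and is at least $-(b,y-\xi)$. The vectors $v'(z)$ are bounded and lie in the closed span of $y-D(A)$. Hence $v'(z)\rightharpoonup-w$ as $z\to0$ for some $w$, and $b-w\in N_\K(y)$.

Let $\ell=\lim_{z\to0}|v'(z)|$. For almost every $r$ and almost every $z<r$, monotonicity gives
\[
 \frac{\mathrm d}{\mathrm dz}\big(v'(z),v(z)-v(r)\big)\ge|v'(r)|^2-(z/r)^\beta|v''(r)|\,\ell r .
\]
Integrating over $(0,r)$ and dividing by $r$, we obtain $|w|\ell\ge|v'(r)|^2-C\ell\,r|v''(r)|$. The essential lower limit of $r|v''(r)|$ at $0$ is zero, so $|w|\ge\ell$. Thus $v'(z)\to-w$ strongly, and $w=\Lambda y$.

\step{4. Conclusion.}
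We have shown that $x\in y+\mu By$ and $y_n\to y$. So $B$ is maximal monotone and $B^{(n)}\to B$. Any solution stays in $\K$, so $(\Lambda y,\eta)\ge0$ for all $y\in D(\Lambda)$ and $\eta\in N_\K(y)$. Hence $|\Lambda y+\eta|\ge|\Lambda y|$.
\end{proof}

\section{Interpolation properties}\label{sec:int}

For $x\in H$, put
\[
 e_x(L):=\frac{|x-J^A_{L^{1/s}}x|}{L}\qquad(L>0).
\]
Then $\int_0^\infty e_x^q\td L/L=s[x]_{s,q}^q$, and $Le_x(L)$ is nondecreasing. Let $\mathfrak m$ be the dilation-invariant measure $\mathrm dL/L$.

\begin{proof}[Proof of~\eqref{eq:dom}]
In the first two steps, $A$ is regular and $x\neq0$. By~\eqref{eq:scale}, we may assume $|Bx|=1$. Write $v=v_x$, $e=e_x$ and $g(z)=z|v''(z)|$. Then $|x-v(z)|\le z$, and $\int g^2\td\mathfrak m\le C$ by~\eqref{eq:square}.

\step{1. The left inequality.}
Apply~\eqref{eq:res} with $y=v(\theta L)$, where $\theta>0$. This gives
\[
 e(L)\le\theta+\theta^{1-1/s}g(\theta L).
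\]
So $\mathfrak m\{e>2\theta\}\le\mathfrak m\{g^s>\theta\}$ for all $\theta$, and hence $\int(e/2)^{2/s}\td\mathfrak m\le\int g^2\td\mathfrak m\le C$.

\step{2. The right inequality.}
Put $d(z)=(v''(z),x-v(z))$ and $S(z)=(x-v(z))/z$. A direct computation gives
\[
 (v'',S)=\frac{\mathrm d}{\mathrm dz}\Big((v',S)+\frac12|S|^2\Big)+\frac{|v'+S|^2}{z}.
\]
The bracket equals $-\frac12$ at $z=0$ and tends to $0$ at infinity. Thus $\int d\td\mathfrak m\ge\frac12$.

Let $L=z/\theta$ and $y=J^A_{L^{1/s}}x$. By monotonicity, and since $(Ay,y-x)\le0$, we have $(Av(z),y-v(z))\le(Ay,x-v(z))\le z|Ay|$. Therefore
\[
 d(z)\le|v''(z)|\,|x-y|+z^{1+\beta}|Ay|=e(z/\theta)\big(\theta^{-1}g(z)+\theta^{1/s-1}\big).
\]
Given $M,\alpha>0$, choose $\theta=(M^2\alpha)^{s/2}$. Then $d(z)>\alpha$ implies
\[
 g(z)^2>M^2\alpha\qquad\text{or}\qquad2M^{1-s}e(z/\theta)>\alpha^{(1+s)/2}.
\]
Take $\mathfrak m$-measures and integrate over $\alpha$. With $q=2/(1+s)$, we get
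\[
 \frac12\le CM^{-2}+(2M^{1-s})^q\int e^q\td\mathfrak m .
\]
For large $M=M(s)$, this gives $1\le C[x]_{s,q}$.

\step{3. General operators.}
If $x\in D(\Lambda)$, choose $x_n\to x$ with $B^{(n)}x_n\to\Lambda x$. The left inequality follows from Step~1 and Fatou's lemma.

For the right inequality, let $x\in H$ and $\mu>0$. Write $J^n_\lambda$ for the resolvents of $A^{(n)}$, and put $y_n=J^n_\mu x$. Then $|y_n-J^n_\lambda y_n|$ is at most $(\lambda/\mu)|x-J^n_\mu x|$ for $\lambda\le\mu$, and at most $2|x-J^n_\lambda x|$ for $\lambda\ge\mu$. Apply Step~2 to $y_n$ and let $n\to\infty$, using dominated convergence and~\eqref{eq:closed}. We obtain $J^A_\mu x\in D(\Lambda)$ and
\begin{equation}\label{eq:tail}
 |\Lambda J^A_\mu x|\le C\Big(\int_{\mu^s}^\infty e_x^q\td\mathfrak m\Big)^{1/q},\qquad q=\frac2{1+s}.
\end{equation}
If $[x]_{s,q}<\infty$, then $J_\mu^Ax\to x$ as $\mu\to0$. The claim follows since the graph of $B$ is demiclosed.
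\end{proof}

We deduce the reiteration formula that identifies the initial values in Theorem~\ref{thm:mr}. It is in the spirit of~\cite{DB}, and we claim no novelty for its case $s=1/2$.

\begin{corollary}\label{cor:reit}
One has $\overline{D(B)}=\K$ and $B^{-1}0=A^{-1}0$. For $1<p<\infty$ and $x\in H$,
\[
 \Big(\int_0^\infty|B_tx|^p\td t\Big)^{1/p}\asymp[x]_{s(1-1/p),p}.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:dom}, $D(A)\subseteq D(B)$, and the two operators have the same zeros. Let $y=J^B_tx$. Since $Le_y(L)$ is nondecreasing, \eqref{eq:dom} gives $e_y(t)\le C[y]_{s,2/s}\le C|B_tx|$. Hence
\[
 e_x(t)\le|x-y|/t+e_y(t)\le C|B_tx|.
\]
Conversely, \eqref{eq:res} for $B$, together with~\eqref{eq:tail} for $\mu=t^{1/s}$, gives
\[
 |B_tx|\le e_x(t)+|\Lambda J^A_\mu x|\le C\sum_{j\ge0}e_x(2^jt).
\]
Take norms in $L^p(\mathrm dt)$, and note that $\int_0^\infty e_x^p\td t=s[x]^p_{s(1-1/p),p}$.
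\end{proof}

For the examples, let $k$ be the solution of~\eqref{eq:ext} for $H=\R$, $A=I$ and $x=1$. It is a multiple of $\sqrt z\,K_s(2sz^{1/(2s)})$, where $K_s$ is the modified Bessel function. So $k$ is positive and decreasing, it decays faster than every power, and $1-k(z)\asymp\min\{z,1\}$.

\begin{proof}[Proof of the optimality in Theorem~\ref{thm:dom}]
The idea is to keep one solution of a linear problem and to prescribe the resolvents at its initial value separately.

\step{1. The construction.}
Let $\delta>0$ be small in terms of $s$. Put $R=e^{1/\delta^2}$ and $H=L^2((1,R),\mathrm dl/l)$. Define elements of $H$, as functions of $l$, by
\[
 x=l^{1-\delta},\qquad v(z)=l^{1-\delta}k(z/l),\qquad F(z)=l^{-1/s}v(z),\qquad\gamma(z)=x-v(z).
\]
Then $v''=z^\beta F$, $|v'(0)|\asymp\delta^{-1/2}$ and $\gamma(z)\asymp l^{-\delta}\min\{z,l\}$. The set $\Gamma_0=\{(v(z),F(z)):z\ge0\}$ is monotone, being part of the graph of a positive multiplication operator.

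Let $\kappa=\frac12\min\{1,1+\beta\}$. Put $Y(l)=l^\kappa$ for $l\le1$ and $Y(l)=\sqrt\delta\,l^{-\delta}$ for $l>1$. For $\sigma>0$ and $2\le r\le\sqrt R$, set
\[
 y_r=\sigma r^{1-\delta}Y(l/r),\qquad\mu_r=\delta^{-1/2}r^{1/s},\qquad a_r=y_r/\mu_r .
\]
Then $|y_r|\asymp\sigma r^{1-\delta}$. We claim that, for a large $M=M(s)$ and all $\sigma$ with
\begin{equation}\label{eq:sigma}
 M\le\sigma\le M^{-1}\delta^{-1/2},
\end{equation}
the set
\[
 \Gamma=\Gamma_0\cup\big\{(x-y_r,a_r):r=M^j\le\sqrt R,\ j\ge1\big\}
\]
is monotone.

\step{2. Monotonicity of $\Gamma$.}
For a point of $\Gamma_0$ and a new point, we must show
\begin{equation}\label{eq:mon}
 (F(z),y_r)+(a_r,\gamma(z))\ge(F(z),\gamma(z))+(a_r,y_r).
\end{equation}
Under the substitution $(l,z)\to(rl,rz)$, all four terms acquire the same factor. So we may take $r=1$, with $l$ ranging over $(l_0,R')$, where $l_0\le\frac12$ and $R'\ge\sqrt R$. Let $\hat z$ be the point of $[l_0,R']$ nearest to $z$. The properties of $k$ give
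\[
 (F(z),\gamma(z))\le C\hat z^{-\beta-2\delta},\qquad(a_1,y_1)\le C\sqrt\delta\,\sigma^2 .
\]
By~\eqref{eq:sigma}, it is enough to bound the left side of~\eqref{eq:mon} from below by
\begin{equation}\label{eq:target}
 c\,\sigma\max\{1,\hat z^{-\beta-2\delta}\}.
\end{equation}
All functions involved are nonnegative, so we may discard either term and any part of the range of integration.

If $z\le\frac12$, integration over $(\hat z,2\hat z)$ gives $(F(z),y_1)\ge c\sigma\hat z^{\kappa-1-\beta-\delta}$. This dominates~\eqref{eq:target}, because $\kappa\le1+\beta$ and $\kappa+\delta\le1$. If $z>\frac12$, we use
\[
 (a_1,\gamma(z))\ge c\,\sigma\delta\int_1^{R'}l^{-2\delta}\min\{\hat z,l\}\frac{\td l}{l}.
\]
For $\hat z\le\sqrt{R'}$, the range $l>\max\{\hat z,1\}$ contributes at least $c\sigma\hat z^{1-2\delta}$. For $\hat z>\sqrt{R'}$, the range $(\hat z/2,\hat z)$ contributes at least $c\sigma\delta\hat z^{1-2\delta}$, and here $\hat z\ge e^{1/(4\delta^2)}$. Since $1+\beta>0$, both bounds dominate~\eqref{eq:target}.

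For two new points with $r'=\rho r$ and $\rho\ge M$, monotonicity follows from
\[
 (y_r,y_{r'})\ge|y_r|^2+\rho^{-1/s}|y_{r'}|^2 .
\]
Integrating over $l>r'$, we see that the left side is at least $c\sigma^2r^{2-2\delta}\rho^{1-2\delta}$. The right side is at most $C\sigma^2r^{2-2\delta}(1+\rho^{2-2\delta-1/s})$. As $1/s>1$, the inequality holds for large $M$.

\step{3. The two extreme choices of $\sigma$.}
Let $A$ be any maximal monotone extension of $\Gamma$. Letting $z\to\infty$ shows $0\in A0$. The function $v$ solves~\eqref{eq:ext}, so $|\Lambda x|\asymp\delta^{-1/2}$. On the other hand, $J^A_{\mu_r}x=x-y_r$ for each admissible $r=M^j$, and so
\[
 \mu_r^{-s}|x-J^A_{\mu_r}x|\asymp\sigma\delta^{s/2}r^{-\delta}.
\]
The function $|x-J^A_\lambda x|$ is monotone in $\lambda$. Hence the values of $\lambda$ between the first and the last $\mu_r$ contribute $\asymp\sigma^q\delta^{sq/2-1}$ to $[x]_{s,q}^q$.

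For $\sigma=M^{-1}\delta^{-1/2}$, we get $[x]^q_{s,q}/|\Lambda x|^q\ge c\delta^{sq/2-1}$. This tends to $\infty$ as $\delta\to0$ if $q<2/s$.

For $\sigma=M$, we also estimate the remaining $\lambda$. Below the first $\mu_r$, we have $|x-J^A_\lambda x|\le\min\{\lambda|F(0)|,|y_M|\}\le C\min\{\lambda,1\}$, which contributes $O(1)$. Above the last $\mu_r$, we use~\eqref{eq:res} with $z=\lambda^s$:
\[
 |x-J^A_\lambda x|\le|\gamma(z)|+\lambda|F(z)|\le C\delta^{-1/2}z^{1-\delta}.
\]
This contributes at most $C\delta^{-q/2-1}R^{-q\delta/2}=o(1)$. Therefore
\[
 [x]^q_{s,q}/|\Lambda x|^q\le C\big(\delta^{(1+s)q/2-1}+\delta^{q/2}\big),
\]
which tends to $0$ if $q>2/(1+s)$.

\step{4. Direct sums.}
By Step~3 and~\eqref{eq:scale}, for $q<2/s$ there are operators $A_j$ and points $x_j$ with $|x_j|+|\Lambda x_j|\le2^{-j}$ and $[x_j]_{s,q}\ge j$. For $q>2/(1+s)$, there are examples with $|x_j|+[x_j]_{s,q}\le2^{-j}$ and $|\Lambda x_j|\ge j$. Let $A$ be the Hilbert direct sum of the $A_j$. The components of a solution of~\eqref{eq:ext} are solutions, so $A^s\subseteq\bigoplus_jA_j^s$, and equality holds by maximality. The point $(x_j)_j$ lies in $D(A^s)\setminus\B_{s,q}(A)$ in the first case, and in $\B_{s,q}(A)\setminus D(A^s)$ in the second.
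\end{proof}

\section{Regularizing effect and maximal regularity}\label{sec:mr}

We begin with Theorem~\ref{thm:smooth}, whose proof shows the dilation argument in its simplest form.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $A$ be regular, $x,y\in H$ and $\kappa>0$. Put $\tilde v(z)=v_y(\kappa z)$ and $\varrho=\kappa^{-1/s}$. A change of variable in~\eqref{eq:green} gives
\[
 \int_0^\infty\big(\varrho(\tilde v',\xi')+z^\beta(A\tilde v,\xi)\big)\td z=\kappa^{1-1/s}(By,\xi(0)).
\]
Subtract this from~\eqref{eq:green} for $v_x$, with $\xi=v_x-\tilde v$. Using the monotonicity of $A$, the inequality $(a-\varrho b,a-b)\ge-\frac14(1-\varrho)^2|b|^2$, and $\int|\tilde v'|^2\le\kappa(By,y)$, we obtain
\begin{equation}\label{eq:dil}
 \E(x,y)+(1-\kappa^{1-1/s})(By,x-y)\ge-\frac\kappa4(1-\kappa^{-1/s})^2(By,y).
\end{equation}

Let $u'+Bu=0$. Then $u'$ is locally Lipschitz. At a time $t>0$ where $u''$ exists, apply~\eqref{eq:dil} with
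\[
 x=u(t+h),\qquad y=u(t),\qquad\kappa=1+\frac{sh}{(1-s)t}.
\]
Dividing by $h^2$ and letting $h\to0$ gives
\[
 (u'',u')+\frac{|u'|^2}t\le\frac{(Bu,u)}{4(1-s)^2t^2}.
\]
This says that $t^2|u'|^2+\frac{1}{4(1-s)^2}|u|^2$ is nonincreasing. Hence $|Bu(t)|\le|u(0)|/(2(1-s)t)$.

For general $A$, apply this to $B^{(n)}$ and use Theorem~\ref{thm:wp} and~\eqref{eq:closed}. Since any zero of $A$ can be taken as the origin, \eqref{eq:smooth} follows.

By~\eqref{eq:smooth}, every weak cluster point of the orbit at infinity is a zero of $B$, hence of $A$. The distance from the orbit to each zero is nonincreasing. Opial's lemma~\cite{Op} now gives weak convergence.
\end{proof}

Theorem~\ref{thm:mr} rests on an a priori estimate on the whole line.

\begin{theorem}\label{thm:apriori}
Let $A$ be regular and $1<p<\infty$. Then, with $C=C(s,p)$,
\[
 \norm{u'}_{L^p(\R;H)}\le C\norm{u'+Bu}_{L^p(\R;H)}\qquad\text{for all }u\in W^{1,p}(\R;H).
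\]
\end{theorem}

We first show how this implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:mr}]
Since $B^{(n)}$ is regular, every solution of $u_n'+B^{(n)}u_n=f$ belongs to $W^{1,p}(0,\infty;H)$.

For~\eqref{eq:mrloc}, take $u_n(0)=u_0$. On $[0,\tau)$, let $w$ solve
\[
 w'+B^{(n)}w=f+\frac{u_n-w}{\tau-t},\qquad w(0)=0 .
\]
By monotonicity, $|u_n-w|\le|u_0|(1-t/\tau)$. So the last term in the equation is bounded by $|u_0|/\tau$. Extend $w$ by $0$ for $t<0$ and by $u_n$ for $t\ge\tau$. Theorem~\ref{thm:apriori} gives
\[
 \norm{u_n'}_{L^p(\tau,\infty)}\le C\big(\norm f_{L^p}+\tau^{1/p-1}|u_0|\big).
\]
As $u_n\to u$ locally uniformly, the same bound holds for $u$, and so $u$ is a strong solution. Any zero of $A$ can serve as the origin, which proves~\eqref{eq:mrloc}.

For the right inequality in~\eqref{eq:mr}, let $\varepsilon>0$. Put $u_n(t)=J^{B^{(n)}}_{\varepsilon-t}u_0$ for $t\le0$, and continue $u_n$ for $t>0$ as a solution with right-hand side $f$. For $t<0$,
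\[
 |u_n'(t)|\le|B^{(n)}u_n(t)|=|B^{(n)}_{\varepsilon-t}u_0|\le\frac{|u_0|}{\varepsilon-t}.
\]
By strong monotonicity, $u_n\in W^{1,p}(\R;H)$. Hence
\[
 \norm{u_n'}_{L^p(0,\infty)}\le C\norm f_{L^p}+C\Big(\int_\varepsilon^\infty|B^{(n)}_tu_0|^p\td t\Big)^{1/p}.
\]
Let $n\to\infty$, using dominated convergence, and then let $\varepsilon\to0$, using~\eqref{eq:contr}. Corollary~\ref{cor:reit} completes the estimate.

Conversely, suppose that $u'\in L^p(0,\infty;H)$. By~\eqref{eq:res}, $|B_tu_0|\le|u(\tau)-u_0|/t+|b(\tau)|$ for almost every $\tau$. Averaging over $\tau\in(0,t)$ gives
\[
 |B_tu_0|\le\frac1t\int_0^t(|u'|+|b|).
\]
Hardy's inequality and Corollary~\ref{cor:reit} give the left inequality in~\eqref{eq:mr}.
\end{proof}

In the rest of this section, $A$ is regular. The next lemma splits $B$ at each scale $L$. The first part has increments controlled by the dissipation $\E$. The second part is controlled by $\E$ up to an error that is integrable over all scales.

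\begin{lemma}\label{lem:dec}
For $L>0$, there are maps $P_L,Q_L:H\to H$ and $\Phi_L:H\to[0,\infty)$ such that $B=P_L+Q_L$ and, for all $x,y\in H$,
\begin{gather}
 |P_Lx|\le C|Bx|,\qquad\int_0^\infty|P_Lx-P_Ly|^2\td L\le C\,\E(x,y),\label{eq:P}\\
 |(Q_Ly,x-y)|\le C\big(\E(x,y)+\Phi_L(x)+\Phi_L(y)\big),\label{eq:Q}\\
 \int_0^\infty\Phi_L(x)\frac{\td L}{L^2}\le C|Bx|^2.\label{eq:Phi}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho=2^{-1-\beta}$. Note that $\rho<1$ because $s<1$. Define
\begin{gather*}
 S_Lx=\frac{x-v_x(L)}L,\qquad P_L=\frac{S_L-\rho S_{2L}}{1-\rho},\qquad Q_L=B-P_L,\\
 \Phi_L(x)=\int_0^{2L}\big(z|(v_x'',v_x')|+z^2|v_x''|^2\big)\td z .
\end{gather*}
Then~\eqref{eq:Phi} follows from~\eqref{eq:square}. Write $\E=\E(x,y)$, $W=v_x-v_y$ and $\widehat W=W-W(0)$. By Hardy's inequality and~\eqref{eq:E},
\begin{equation}\label{eq:hardy}
 \int_0^\infty|\widehat W(z)|^2z^{-2}\td z\le4\E .
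\end{equation}
Together with $|S_Lx|\le|Bx|$, this proves~\eqref{eq:P}.

The function $\frac12|W|^2$ is convex and nonincreasing, with slope $-\E$ at $0$. Also $|\widehat W(L)|^2\le L\E$. Hence
\begin{equation}\label{eq:S}
 0\le(S_Lx-S_Ly,x-y)=\frac{|W(0)|^2-|W(L)|^2+|\widehat W(L)|^2}{2L}\le\frac32\E .
\end{equation}

Now compare $v_x(z)$ with $v_y(2z)$. Put
\[
 G(z)=v_x''(z)-2^{-\beta}v_y''(2z),\qquad Z(z)=v_x(z)-v_y(2z)-(x-y).
\]
Since $G(z)=z^\beta\big(Av_x(z)-Av_y(2z)\big)$, monotonicity gives $(G,x-y)\ge-(G,Z)$. Integration by parts shows
\begin{align*}
 \int_0^L\Big(1-\frac zL\Big)G\td z&=(B-S_L)x-\rho(B-S_{2L})y\\
 &=(1-\rho)Q_Ly+(B-S_L)x-(B-S_L)y .
\end{align*}
Pair this with $x-y$ and use~\eqref{eq:S}. We get
\begin{equation}\label{eq:Qlow}
 (1-\rho)(Q_Ly,x-y)\ge-\E-\int_0^L|(G,Z)|\td z .
\end{equation}

To estimate the integral, write $Z$ in two ways:
\[
 Z(z)=\widehat W(2z)-\int_z^{2z}v_x'=\widehat W(z)-\int_z^{2z}v_y' .
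\]
With $m_x(z)=\int_z^{2z}|v_x''|$, and $m_y$ defined likewise, these give
\begin{align*}
 |(v_x''(z),Z(z))|&\le z|(v_x'',v_x')(z)|+z|v_x''(z)|\big(m_x(z)+|\widehat W(2z)|/z\big),\\
 |(v_y''(2z),Z(z))|&\le z|(v_y'',v_y')(2z)|+z|v_y''(2z)|\big(m_y(z)+|\widehat W(z)|/z\big).
\end{align*}
Since $m_x(z)^2\le z^{-1}\int_z^{2z}r^2|v_x''(r)|^2\td r$, we have $\int_0^Lm_x^2\td z\le\Phi_L(x)$, and the same holds for $y$. The Cauchy--Schwarz inequality and~\eqref{eq:hardy} now yield
\[
 \int_0^L|(G,Z)|\td z\le C\big(\E+\Phi_L(x)+\Phi_L(y)\big).
\]
By~\eqref{eq:Qlow}, this is the lower bound contained in~\eqref{eq:Q}.

For the upper bound, write
\[
 (Q_Ly,x-y)=-(Q_Lx,y-x)-\E+(P_Lx-P_Ly,x-y).
\]
The first term is controlled by the lower bound with $x$ and $y$ exchanged. The last term is at most $C\E$ by~\eqref{eq:S}.
\end{proof}

We use the decomposition to show that, when the forcing is small, $u'$ is close in $L^2$ to a bounded function.

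\begin{lemma}\label{lem:local}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\delta\le\frac12$ and $\alpha>0$. Let $I$ be a bounded interval, and let $3I$ be the concentric interval of three times its length. If $u\in W^{1,2}(3I;H)$ and $f=u'+Bu$ satisfy
\[
 \int_{3I}\big(|u'|^2+\delta^{-2}|f|^2\big)\td t\le\alpha^2|3I|,
\]
then
\[
 \int_I\big(|u'|-C_0\alpha\big)_+^2\td t\le C\delta^{1/3}\alpha^2|I| .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:scale}, we may assume $I=(-1,1)$ and $\alpha=1$. Then, in $L^2(-3,3)$,
\[
 \norm{u'}\le C,\qquad\norm f\le C\delta,\qquad\norm{Bu}\le C .
\]
Extend $u$ by constants to $\R$, and write $D_\tau u=u(\cdot+\tau)-u$. Let $\zeta(t)=\min\{1,(2-|t|)_+\}$. Fix an even function $0\le\varphi\in C_c^\infty(-1,1)$ with integral $1$. Put $\varphi_h=h^{-1}\varphi(\cdot/h)$ and $w_h=\varphi_h*u'$. We shall show that $w_\delta$ is bounded and close to $u'$.

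\step{1. $|w_\delta|\le C_0$ on $I$.}
Let $t\in I$, $|\tau|\le\delta$ and $t_0\in(-2,-1)$. By~\eqref{eq:contr}, $|D_\tau u(t)|\le|D_\tau u(t_0)|+2\norm f_{L^1(-3,3)}$. Averaging over $t_0$ gives $|D_\tau u(t)|\le18\delta$. Since $w_\delta(t)=\int\varphi_\delta'(\tau)D_{-\tau}u(t)\td\tau$, the claim follows.

\step{2. The dissipation at small scales.}
We claim that
\begin{equation}\label{eq:R}
 \mathcal R:=\int_{-\delta}^\delta\int\zeta(t)\,\E\big(u(t+\tau),u(t)\big)\td t\frac{\td\tau}{\tau^2}\le C\delta .
\end{equation}
The equation gives $\E(u(\cdot+\tau),u)=(D_\tau f,D_\tau u)-\frac12\partial_t|D_\tau u|^2$ on the support of $\zeta$. Multiply by $\zeta$ and integrate. Then move $\partial_t$ onto $\zeta$, and move the difference off $f$. Since $\norm{D_\tau u}_{L^2}\le C|\tau|$ and $\zeta$ is Lipschitz, we obtain
\[
 \int\zeta\,\E(u(\cdot+\tau),u)\td t\le\int\zeta\,(f,D_{-\tau}D_\tau u)\td t+C\tau^2 .
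\]
The symbol of $D_{-\tau}D_\tau$ is $|e^{i\omega\tau}-1|^2$, and
\begin{equation}\label{eq:m}
 m(\omega):=\int_{-\delta}^\delta|e^{i\omega\tau}-1|^2\frac{\td\tau}{\tau^2}\asymp\min\{\delta\omega^2,|\omega|\}.
\end{equation}
By Plancherel's theorem, $\int_{\varepsilon<|\tau|<\delta}D_{-\tau}D_\tau u\td\tau/\tau^2$ has $L^2$-norm at most $C\norm{u'}_{L^2}$, uniformly in $\varepsilon$. As $\norm f\le C\delta$ and $\E\ge0$, letting $\varepsilon\to0$ proves~\eqref{eq:R}.

\step{3. The work done by $B$ at small scales.}
We claim that
\begin{equation}\label{eq:work}
 \Big|\int\zeta\,(Bu,u'-w_\delta)\td t\Big|\le C\delta^{1/3}.
\end{equation}
We have $u'-w_\delta=-\lim_{\varepsilon\to0}\int_\varepsilon^\delta\partial_hw_h\td h$ in $L^2$. With $\psi(\tau)=-(\tau\varphi(\tau))'$, which has integral zero, and $\psi_h=h^{-1}\psi(\cdot/h)$,
\[
 \partial_hw_h=h^{-1}\psi_h*u'=h^{-3}\int_{-h}^h\psi'(\tau/h)\,D_{-\tau}u\td\tau .
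\]
For each $h$, split $B=P_L+Q_L$ at the scale $L=L(h)=\delta^{1/3}h$.

For the part $Q_L$, use the second formula for $\partial_hw_h$. By~\eqref{eq:Q}, \eqref{eq:Phi} and~\eqref{eq:R},
\begin{align*}
 \int_0^\delta\int\zeta\,|(Q_Lu,\partial_hw_h)|\td t\td h
 &\le C\mathcal R+C\int_{-3}^3\int_0^\infty\Phi_{L(h)}(u(t))\frac{\td h}{h^2}\td t\\
 &\le C\delta+C\delta^{1/3}\norm{Bu}^2\le C\delta^{1/3}.
\end{align*}

For the part $P_L$, put $g_h=\zeta P_{L(h)}u$. Then
\[
 D_\tau g_h=\zeta D_\tau(P_Lu)+(D_\tau\zeta)\,P_Lu(\cdot+\tau).
\]
So~\eqref{eq:P} and~\eqref{eq:R} give
\[
 \int_0^\delta\int m\,|\hat g_h|^2\td\omega\td h=C\int_0^\delta\int_{-\delta}^\delta\norm{D_\tau g_h}_{L^2}^2\frac{\td\tau}{\tau^2}\td h\le C\delta^{-1/3}\mathcal R+C\delta^2\le C\delta^{2/3}.
\]
On the other hand, $|\hat\psi(\omega)|\le C\min\{|\omega|,1\}$, and so~\eqref{eq:m} shows
\[
 \int_0^\delta|\hat\psi(h\omega)|^2h^{-2}\td h\le Cm(\omega).
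\]
Now use the first formula for $\partial_hw_h$, Plancherel's theorem, and the Cauchy--Schwarz inequality in $(h,\omega)$:
\[
 \int_0^\delta\Big|\int(g_h,\partial_hw_h)\td t\Big|\td h\le C\Big(\int_0^\delta\int m|\hat g_h|^2\td\omega\td h\Big)^{1/2}\norm{u'}_{L^2}\le C\delta^{1/3}.
\]
This proves~\eqref{eq:work}.

\step{4. Conclusion.}
By Jensen's inequality,
\[
 |u'-w_\delta|^2\le2(u',u'-w_\delta)+\varphi_\delta*|u'|^2-|u'|^2 .
\]
Integrate against $\zeta$, and use $u'=f-Bu$, \eqref{eq:work} and $|\varphi_\delta*\zeta-\zeta|\le\delta$. This gives $\int\zeta|u'-w_\delta|^2\td t\le C\delta^{1/3}$. By Step~1, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Let $f=u'+Bu$. It lies in $L^p$, because $B$ is Lipschitz and $B0=0$.

\step{1. The case $p>2$.}
Let $g=|u'|^2+\delta^{-2}|f|^2\in L^{p/2}(\R)$, and let $\mathcal Mg$ be its uncentred maximal function. The set $\{\mathcal Mg>\alpha^2\}$ is open and has finite measure. Outside it, $|u'|\le\alpha$ almost everywhere. If $I$ is one of its components, then $3I$ contains a point of the complement, so Lemma~\ref{lem:local} applies to $I$. Summing over the components gives
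\[
 \int_\R(|u'|-C_0\alpha)_+^2\td t\le C\delta^{1/3}\alpha^2\,|\{\mathcal Mg>\alpha^2\}| .
\]
Multiply by $\alpha^{p-3}$ and integrate over $\alpha>0$. The maximal inequality in $L^{p/2}$ yields
\[
 \norm{u'}_{L^p}^p\le C\delta^{1/3}\big(\norm{u'}_{L^p}^p+\delta^{-p}\norm f_{L^p}^p\big).
\]
For small $\delta=\delta(s,p)$, the first term on the right is absorbed.

\step{2. The case $1<p\le2$.}
The map $u\mapsto u'+Bu$ is continuous from $W^{1,p}$ to $L^p$. So we may assume that $u$ is smooth with compact support, and then $f$ is continuous with compact support. Given $\alpha>0$, let $w$ vanish near $-\infty$ and solve
\[
 w'+B(u+w)-Bu+f+\alpha\eta=0,\qquad\eta\in\partial|\cdot|(w).
\]
This is a Lipschitz perturbation of a subdifferential flow with bounded subgradients. It has a locally Lipschitz solution~\cite[Chapter~III]{Br73}. On the open set $\Omega=\{w\ne0\}$, monotonicity gives $|w|'\le|f|-\alpha$. Hence $w$ has compact support. Integrating over the components of $\Omega$ gives $\alpha|\Omega|\le\int_\Omega|f|$, and so
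\[
 |\Omega|\le\frac2\alpha\int_{\{|f|>\alpha/2\}}|f|\td t .
\]
The function $\tilde u=u+w$ satisfies $\tilde u'+B\tilde u=\tilde f:=-\alpha\eta$, and $|\tilde f|\le\alpha$. Almost everywhere outside $\Omega$ we have $w'=0$, hence $\tilde u'=u'$ and $\tilde f=f$. Step~1, applied to $\tilde u$ with exponent $4$, gives
\[
 |\{|u'|>\alpha\}|\le|\Omega|+C\alpha^{-4}\norm{\tilde f}_{L^4}^4\le\frac C\alpha\int_{\{|f|>\alpha/2\}}|f|\td t+\frac C{\alpha^4}\int_{\{|f|\le\alpha\}}|f|^4\td t .
\]
Multiplying by $\alpha^{p-1}$ and integrating over $\alpha$ finishes the proof.
\end{proof}

\section{Examples and applications}\label{sec:app}

We first show that fractional powers need not be angle-bounded.

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
Let $H=\R\times\C$ and $m(\xi)=(1-\xi)^{-1-\beta}$. On the set
\[
 D=\{(\xi,w):0\le\xi<1,\ m'(\xi)|w|\le1\},
\]
define $A_0(\xi,w)=\big(\xi,(1+im(\xi))w\big)$. Take two points of $D$ with $\xi_1\le\xi_2$. Since $m'$ is increasing, $|m(\xi_1)-m(\xi_2)|\,|w_2|\le|\xi_1-\xi_2|$. So the monotonicity pairing of the two points is at least
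\[
 |\xi_1-\xi_2|^2+|w_1-w_2|^2-|\xi_1-\xi_2|\,|w_1-w_2|\ge0 .
\]
Let $A$ be a maximal monotone extension of $A_0$. Then $0\in A0$.

For $0<\varepsilon<1$, put $\xi(z)=(1-\varepsilon)k(z)$ and $V(z)=z^\beta m(\xi(z))$. By the Lax--Milgram lemma, there is a complex-valued $w\in\V$ with
\[
 w''=(z^\beta+iV)w,\qquad w(0)=1 .
\]
As in Lemma~\ref{lem:reg}, $|w|$ is nonincreasing. For all small $w_0\in\C$, the curve $(\xi,w_0w)$ therefore stays in $D$ and solves~\eqref{eq:ext}. Thus
\[
 \Lambda(1-\varepsilon,w_0)=\big(-(1-\varepsilon)k'(0),\,b\,w_0\big),\qquad b:=-w'(0).
\]
Testing the equation with $\bar w$ gives $b=E+iF$, where
\[
 E=\int_0^\infty\big(|w'|^2+z^\beta|w|^2\big)\td z,\qquad F=\int_0^\infty V|w|^2\td z .
\]
Since $1-k(z)\asymp z$ on $(0,1)$, we have $V\le C/z$ on $(0,1)$ and $V\ge c/z$ on $(\varepsilon,1)$. Also $|w(z)-1|\le\sqrt{zE}$. Test the equation with $(1-z)_+$ and take real parts:
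\[
 E\le C\sqrt E+\int_0^1V\,|\operatorname{Im}w|\td z\le C\sqrt E .
\]
So $E\le C$. Hence $|w|\ge\frac12$ on an interval $(0,c)$ that does not depend on $\varepsilon$, and $F\to\infty$ as $\varepsilon\to0$.

Apply~\eqref{eq:angle} to the points $x_1,x_2,x_3$ with first coordinate $1-\varepsilon$ and second coordinates $r$, $ir$, $0$, where $r>0$ is small. It gives $F-E\le\sigma E$, which is false for small $\varepsilon$.
\end{proof}

We end with the class of operators considered in~\cite[Section~5]{HHL}. Let $\Sigma\subseteq\R^d$ be bounded and open, and let $1<q<\infty$. Let $a:\Sigma\times\R^d\to\R^d$ be a Carath\'eodory function, strictly monotone in its second variable, such that
\[
 a(x,\xi)\cdot\xi\ge c_1|\xi|^q,\qquad|a(x,\xi)|\le c_2|\xi|^{q-1}+h(x),
\]
with $c_1,c_2>0$ and $h\in L^{q'}(\Sigma)$. The Dirichlet realization $A$ of the Leray--Lions operator $-\divergence a(x,\nabla u)$ in $L^2(\Sigma)$ is maximal monotone and densely defined, with $A0=0$. The field $a$ need be neither a gradient nor homogeneous.

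For this operator, problem~\eqref{eq:cauchy} is the following problem with a dynamic boundary condition, for a function $U(x,r,t)$ that is bounded in $r$ with values in $L^2(\Sigma)$:
\[
 \begin{cases}
 U_{rr}+\frac{1-2s}rU_r+\divergence_xa(x,\nabla_xU)=0&\text{for }x\in\Sigma,\ r>0,\ t>0,\\
 U=0&\text{for }x\in\partial\Sigma,\\
 U_t-\lim_{r\to0+}r^{1-2s}U_r=f&\text{on }\{r=0\},\\
 U(\cdot,0,0)=u_0&\text{on }\Sigma.
 \end{cases}
\]
Let $f\in L^p(0,\infty;L^2(\Sigma))$ and $u_0\in L^2(\Sigma)$. By Theorem~\ref{thm:mr}, the two terms in the boundary condition exist separately in $L^p(\tau,\infty;L^2(\Sigma))$ for every $\tau>0$. They belong to $L^p(0,\infty;L^2(\Sigma))$ exactly when $u_0\in\B_{s(1-1/p),p}(A)$. For $f=0$, Theorem~\ref{thm:smooth} gives
\[
 \norm{U_t(\cdot,0,t)}_{L^2(\Sigma)}\le\frac{\norm{u_0}_{L^2(\Sigma)}}{2(1-s)\,t}\qquad\text{for almost every }t>0 .
\]
None of the constants in these estimates depends on $a$, $q$ or $\Sigma$.

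\end{document}
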